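\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{{\mathbb T^d}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\begin{document}
\title{Mean-field games for harvesting problems:\\ Arbitrary dynamics and failure of the ergodic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Mean Field Game (MFG) system introduced by Kobeissi, Mazari-Fouquer and Ruiz-Balet to describe the harvesting of a diffusing resource. Its equilibria are known to converge to the ergodic system under smallness or monotonicity conditions. We prove that, without such conditions, their long-time behaviour is arbitrary. In dimension $d\geq2$, and for any given localised harvesting kernel, every dissipative finite-dimensional vector field governs the second-order game, up to any prescribed error, for suitable diffusivities and a positive, almost constant resources distribution. The equilibrium is unique for every horizon, and the ergodic solutions correspond one-to-one to the zeros of the vector field. In particular, both systems can be uniquely solvable while the stock oscillates for ever, or while the average payoff has no limit. We also realise all vector fields of dimension at most $d$ in the first-order game.
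\end{abstract}

\section{Introduction}

\subsection{Scope of the paper}
When many selfish fishermen exploit a common stock in an environment that does not change, does the fishery settle down? Kobeissi, Mazari-Fouquer and Ruiz-Balet \cite{KMR} formulated this question by coupling an MFG system with a diffusive logistic equation. They showed, under some assumptions on the data, that if the fishing pressure is small compared with the resources, then the equilibrium is unique and approaches the solution of a stationary system as the horizon grows. Further sufficient conditions for convergence were found in \cite{LMN,AM}.

All these results go through some form of the Lasry--Lions inequality, which tends to give uniqueness and convergence together. They leave three questions open. Is convergence a general feature of the model? Does it at least follow from uniqueness? If not, what can happen instead?

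We answer these questions in every dimension $d\geq 2$. Convergence can fail although the time-dependent and the ergodic systems both have exactly one solution, and any finite-dimensional dynamics can take its place. The result is global: it describes every equilibrium and every ergodic solution of the games we construct.

\subsection{The mean field game models}
Let $\T=\R^d/\mathbb Z^d$. The unknowns are the value function $u$ of a fisherman, the distribution $m$ of the fishermen and the density $\theta$ of the fish. The system of \cite{KMR} is
\begin{equation}\tag{$\mathbf{MFG}$}\label{MFG}
\begin{cases}
-\partial_t u-\nu\Delta u-\frac12|\n u|^2=\rho\star\theta, & u(T,\cdot)=0,\\
\partial_t m-\nu\Delta m+\n\cdot(m\n u)=0, & m(0,\cdot)=m_0,\\
\partial_t\theta-\mu\Delta\theta=\theta(K-\theta-\e\,\rho\star m), & \theta(0,\cdot)=\theta_0,
\end{cases}
\end{equation}
in $(0,T)\times\T$. Here $K=K(x)$ is the resources distribution, $\e>0$ is the fishing pressure, and $\mu>0$, $\nu\geq0$ are the diffusivities. The kernel $\rho\in\mathscr C^\infty(\T)$ is even and non-negative, with $\int\rho=1$. The candidate limit as $T\to\infty$ is
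\begin{equation}\tag{$\mathbf{MFG}_{\rm ergo}$}\label{Ergo}
\begin{cases}
\overline\lambda-\nu\Delta\overline u-\frac12|\n\overline u|^2=\rho\star\overline\theta, & \int\overline u=0,\\
-\nu\Delta\overline m+\n\cdot(\overline m\n\overline u)=0, & \overline m\in\mathcal P(\T),\\
-\mu\Delta\overline\theta=\overline\theta(K-\overline\theta-\e\,\rho\star\overline m), & \overline\theta\geq0,\ \overline\theta\not\equiv0.
\end{cases}
\end{equation}
We write $\overline\theta_K$ for the unfished stock, that is, the positive solution of $-\mu\Delta\theta=\theta(K-\theta)$.

Theorem 4 of \cite{KMR} assumes that $\int K>0$, that $\theta_0=\overline\theta_K$, that either $d=1$ or $\|K-\int K\|_\infty$ is small, and that $\e$ is below a threshold depending on $K$ and $\mu$. Its conclusions include
\begin{equation}\label{Eq:KMR}
\frac1T\int_0^T\|\theta^T(t)-\overline\theta\|_{2}^2\,dt\to0,\qquad \frac{u^T(0,\cdot)}T\to\overline\lambda\qquad\text{as }T\to\infty,
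\end{equation}
where the superscript indicates the horizon.

\section{Main results}

\subsection{Assumptions}
Throughout, $d\geq2$ and $m_0$ is any probability measure. An initial stock is \emph{admissible} if it is continuous, $0\leq\theta_0\leq\max K$ and $\theta_0\not\equiv0$.

When $\nu>0$, solutions are classical for positive times. When $\nu=0$, $u$ is the value function and $m$ is the flow of marginals of a probability measure on optimal trajectories; such solutions exist by the usual Kakutani argument. In the first-order ergodic system, $\overline m$ is a projected Mather measure, as in \cite[Section 3.2]{KMR}. This means that $\overline\lambda=\max\rho\star\overline\theta$ and that $\overline m$ is carried by the maximisers. We count ergodic solutions as triples $(\overline\lambda,\overline m,\overline\theta)$.

The dynamics to be reproduced is that of a vector field $F$ on $\R^n$, with $n\geq1$ arbitrary, such that
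\begin{equation}\tag{$\mathbf H_F$}\label{HF}
F\text{ is smooth, its zeros are non-degenerate, and }F(\xi)=-\xi\text{ for }|\xi|\geq\tfrac12.
\end{equation}
Any smooth vector field on a closed ball can be brought to this form by a rescaling, an extension and an arbitrarily small perturbation.

\begin{definition}\label{De:Real}
The data $(K,\mu,\nu,\e)$ \emph{realise $F$ with accuracy $\eta$} if there are smooth positive functions $\psi_0,\dots,\psi_n$ and constants $\omega>0$, $\Lambda_0\in\R$, $\Lambda_1\neq0$ such that, with
\[
\pi(\theta):=\Big(\frac{\int\psi_j\theta}{\int\psi_0\theta}-1\Big)_{1\leq j\leq n},\qquad \xi(t):=\pi(\theta^T(t)),
\]
the following properties hold.
\begin{enumerate}[label={\rm(R\arabic*)}]
\item\label{R1} For each admissible $\theta_0$ there is $t_0$, independent of $T$ and $m_0$, such that every solution of \eqref{MFG} with $T\geq t_0+1/\e$ satisfies
\begin{equation}\label{Eq:Orbit}
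|\xi'(t)-\omega F(\xi(t))|\leq\eta\,\omega\qquad\text{for }t_0\leq t\leq T-1/\e.
\end{equation}
Moreover,
\begin{equation}\label{Eq:Value}
\limsup_{T\to\infty}\Big\|\frac{u^T(0,\cdot)}T-\Lambda_0-\frac{\Lambda_1}T\int_0^T\xi_1(t)\,dt\Big\|_\infty\leq\eta|\Lambda_1|.
\end{equation}
\item\label{R2} There is a continuous family of admissible stocks $\theta_0^\zeta$, $\zeta\in[-\frac12,\frac12]^n$, for which \ref{R1} holds with a common $t_0$ and with $|\xi(t_0)-\zeta|\leq\eta$.
\item\label{R3} The solutions of \eqref{Ergo} are in bijection with the zeros $\zeta$ of $F$, with $|\pi(\overline\theta)-\zeta|\leq\eta$ and $|\overline\lambda-\Lambda_0-\Lambda_1\zeta_1|\leq\eta|\Lambda_1|$.
\end{enumerate}
\end{definition}
The coordinates of $\xi$ are relative abundances of local sub-populations. They follow $F$ for as long as the game lasts, and the first of them determines the payoff.

\subsection{Realisation of arbitrary dynamics}

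\begin{theorem}\label{Th:Second}
Assume \eqref{HF}, and assume that $\rho$ is not a trigonometric polynomial. For all $\eta>0$ and $p\in\mathbb N$ there exist $\alpha,\beta,\e_1>0$ and a smooth positive function $K_1$ with $\|K_1-1\|_{\mathscr C^p}\leq\eta$ such that, for every $\e\in(0,\e_1)$, the data
\[
K=\e K_1,\qquad \mu=\alpha\e,\qquad \nu=\sqrt{\beta\e}
\]
have the following properties.
\begin{enumerate}
\item System \eqref{MFG} has exactly one solution for every $T$, every $m_0$ and every admissible $\theta_0$.
\item They realise $F$ with accuracy $\eta$.
\item If $\theta_0=\overline\theta_K$, then \eqref{Eq:Orbit} holds from a time $t_1\leq t_0$ at which $|\xi(t_1)|\geq\frac12$.
\end{enumerate}
\end{theorem}
The assumption on $\rho$ holds for every kernel that vanishes on an open set. The dimension $n$ is unrelated to $d$, so planar fisheries already carry dynamics of every dimension.

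\begin{theorem}\label{Th:First}
Assume \eqref{HF} with $n\leq d$, and assume that $\operatorname{supp}\rho\subset(-\frac14,\frac14)^d$. For every $\eta>0$ there exist $\alpha,\e_1>0$ and a smooth function $K_1$ such that, for every $\e\in(0,\e_1)$, the data $K=\e K_1$, $\mu=\alpha\e$, $\nu=0$ realise $F$ with accuracy $\eta$. The first eigenvalue of $-\mu\Delta-K$ is negative, so the unfished population persists.
\end{theorem}

\subsection{Long-time behaviour of \eqref{MFG} and non-convergence to \eqref{Ergo}}

\begin{theorem}\label{Th:Failure}
Assume that $\rho$ is not a trigonometric polynomial. Each of the following occurs for some data as in Theorem \ref{Th:Second} for which \eqref{Ergo} has exactly one solution.
\begin{enumerate}
\item For $\theta_0=\overline\theta_K$ and every $m_0$, both limits in \eqref{Eq:KMR} fail. More precisely, there are $c,t_2>0$ independent of $T$ such that
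\[
\|\theta^T(t)-\overline\theta\|_{1}\geq c\quad\text{on }[t_2,T-1/\e],\qquad \liminf_{T\to\infty}\,\min_x\Big|\frac{u^T(0,x)}T-\overline\lambda\Big|\geq c.
\]
\item For every $m_0$ there is an admissible $\theta_0$ for which the average payoff has no limit:
\[
\liminf_{T\to\infty}\,\max_x\frac{u^T(0,x)}T<\limsup_{T\to\infty}\,\min_x\frac{u^T(0,x)}T.
\]
\end{enumerate}
In the setting of Theorem \ref{Th:First}, there are data with exactly one ergodic solution, and an admissible $\theta_0$, for which all solutions of \eqref{MFG} satisfy the inequalities of the first statement.
\end{theorem}
In the first statement $K$ is positive, $\theta_0=\overline\theta_K$, and both $\e$ and $\|K-\int K\|_\infty$ are as small as we like. Thus the assumptions of \cite[Theorem 4]{KMR} hold, except that $\e$ is not small \emph{relative to $K$}.

\begin{remark}[The mechanism]
We build a habitat made of weakly connected patches, in which the fish have essentially fixed profiles $\phi_k$. Fishermen are attracted by the biomass $\phi_k\,dx$. The effect of their effort on the growth rate of patch $k$ is instead weighted by $\phi_k^2\,dx$, as in any perturbation of a principal eigenvalue. These two measures can be prescribed independently. Hence a symmetric, positive semi-definite response of the fishermen can produce an essentially arbitrary competition matrix between the patches. Together with migration, this suffices to reproduce any vector field.
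\end{remark}

\begin{remark}[What is not claimed]
Inequality \eqref{Eq:Orbit} describes approximate orbits; we do not claim an exact conjugacy. The stocks of Theorem \ref{Th:Second} are heavily exploited, with $\int K$ slightly below $\e$. In Theorem \ref{Th:First} we have $\int K<0$, and we do not prove uniqueness for \eqref{MFG}. The range $\int K>\e$, the dimension $d=1$ and the local coupling $\rho=\delta_0$ are not covered.
\end{remark}

\subsection{Bibliography and related works}

\paragraph{Harvesting games}
The model comes from \cite{KMR0,KMR}. For the second-order system with local coupling, Neumann conditions and resources exceeding the fishing pressure on average, Lamonaca, Mazari-Fouquer and Nadin \cite{LMN} show that an ergodic solution with $\mu|\n\overline\theta|^2\leq4\overline\theta^3$ is unique and attracts all equilibria. This covers constant $K$. Aihara and Makida \cite{AM} prove a local exponential turnpike estimate for \eqref{MFG} under a coercivity condition on $\overline\theta$. Multiple stationary solutions of the cooperative version of the model are constructed in \cite{LMN0}.

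\paragraph{Time asymptotics for MFG systems}
Convergence to the ergodic system is known for monotone couplings \cite{CLLP,Car} and mildly non-monotone ones \cite{CP}. Oscillating and periodic solutions have been found for aggregating couplings \cite{Cir,CN}, where they coexist with the constant solution. In potential games the minimising equilibria need not become stationary \cite{Mas}, although the planner's average cost converges; see also \cite{CM}. For discounted potential games, uniqueness of the stationary equilibrium does imply convergence \cite{Hof}. Non-existence of a limit value is known for zero-sum repeated games \cite{Zil}.

\paragraph{Realisation of vector fields}
Results of this type go back to Smale \cite{Sma} for competing species and to Boldrin and Montrucchio \cite{BM} for optimal growth. We refer to Pol\'a\v cik \cite{Pol} for parabolic equations, and to Kozlov and Vakulenko \cite{KV} for Lotka--Volterra systems. Our proof borrows several ideas. Fast hidden variables that generate a prescribed non-linearity are familiar from neural networks \cite{FN}. Operators whose low spectrum imitates a graph appear in \cite{CdV}, and parabolic equations on weakly connected domains in \cite{HV}. The limit of Section \ref{Se:Fleet} is a quasi-stationary model in the spirit of \cite{Mou}.

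\medskip
In the proofs, $\eta$ is small, and we allow ourselves to lose in the accuracy a factor depending only on $F$. We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\T)$.

\section{Proof of Theorem \ref{Th:Second}: uniqueness and reduction to one equation}\label{Se:Fleet}

Fix $\alpha,\beta>0$ and a smooth $V$ with $|\alpha V|\leq\frac14$. Take $K_1=1+\alpha V$ and set
\[
\tau=\mu t,\qquad S=\mu T,\qquad \theta=\mu\beta v,\qquad u=\nu U,\qquad h=\mu/\nu=\alpha\sqrt{\e/\beta}.
\]
Then \eqref{MFG} becomes
\begin{equation}\label{Eq:Scaled}
\begin{cases}
-h\partial_\tau U-\Delta U-\frac12|\n U|^2=\alpha\rho\star v,\\
h\partial_\tau m-\Delta m+\n\cdot(m\n U)=0,\\
\partial_\tau v-\Delta v=v\big(V-\beta v-\alpha^{-1}(\rho\star m-1)\big).
\end{cases}
\end{equation}
The fishing pressure now appears only through $h$. Small $\e$ means that the fishermen are fast compared with the fish.

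For $f\in\mathscr C(\T)$, let $\lambda[f]$ be the largest eigenvalue of $2\Delta+f$, and let $\overline m[f]$ be the square of its $L^2$-normalised eigenfunction. Then $\overline U[f]=\log\overline m[f]$ solves $\lambda[f]-\Delta\overline U-\frac12|\n\overline U|^2=f$, and $\overline m[f]$ is the associated invariant density. As the eigenvalue is simple, $f\mapsto(\lambda[f],\overline U[f])\in\R\times\mathscr C^1$ is smooth. Near $f=0$,
\begin{equation}\label{Eq:Expand}
\lambda[f]=\int f+O(\|f\|_\infty^2),\qquad \overline m[f]=1+(-\Delta)^{-1}\Big(f-\int f\Big)+O(\|f\|_\infty^2).
\end{equation}
The Rayleigh formula gives $\int f\,\overline m[f]\geq\lambda[f]\geq\int f$. Define
\[
\G[v]:=\alpha^{-1}\rho\star\big(\overline m[\alpha\rho\star v]-1\big),\qquad G(x):=\sum_{k\in\mathbb Z^d\setminus\{0\}}\frac{\widehat\rho(k)^2}{4\pi^2|k|^2}e^{2\pi ik\cdot x}.
\]
Using \eqref{Eq:Expand} for small $f$, and $\|\overline m[f]-1\|_1\leq2$ otherwise, we get
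\begin{equation}\label{Eq:G}
\begin{gathered}
\int\G[v]=0,\qquad \int v\,\G[v]\geq0,\\
\|\G[v]\|_\infty\leq C_\rho\|v\|_1,\qquad\|\G[v]-G\star v\|_\infty\leq C_\rho\alpha\|v\|_1^2,
\end{gathered}
\end{equation}
where $C_\rho$ depends only on $\rho$.

\begin{proposition}\label{Pr:Fleet}
There are $c,C>0$, depending on $\alpha,\beta,V,\rho$, such that the following holds for all small $h$, all $S$, all $m_0$ and all admissible initial stocks.
\begin{enumerate}[(a)]
\item System \eqref{Eq:Scaled} has exactly one solution. Two solutions with the same $m_0$ and with horizons $S^1\leq S^2$ satisfy, for $\tau\leq S^1$,
\begin{equation}\label{Eq:Dep}
\|v^1(\tau)-v^2(\tau)\|_\infty\leq Ce^{c\tau/h}\|v^1(0)-v^2(0)\|_\infty+Ce^{-c(S^1-\tau)/h}.
\end{equation}
\item On $[\sqrt h,S-\sqrt h]$ we have, with $\|e\|_\infty\leq Ch$,
\begin{equation}\label{Eq:Myopic}
\partial_\tau v-\Delta v=v\big(V-\beta v-\G[v]+e(\tau,x)\big).
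\end{equation}
\item $\big\|hU(0,\cdot)-\int_0^S\lambda[\alpha\rho\star v]\,d\tau\big\|_\infty\leq Ch(1+S)$.
\end{enumerate}
The solutions of \eqref{Ergo} correspond exactly to the positive steady states of \eqref{Eq:Myopic} with $e=0$.
\end{proposition}

\begin{proof}
The last assertion follows from the definition of $\G$. In this proof only, we write $t=\tau/h$ and $T=S/h$.

Let $\mathscr V$ be the set of continuous functions on $[0,T]\times\T$ with values in $[0,\max K/(\mu\beta)]$. This interval is independent of $h$ and is preserved by the third equation. For $v\in\mathscr V$, the function $f=\alpha\rho\star v$ is bounded in $\mathscr C^2(\T)$. As in \cite{KMR}, a pure second derivative $w$ of $U$ satisfies $-\partial_tw-\Delta w-\n U\cdot\n w\geq w^2-C$. Hence $w\geq-\sqrt C$, and $|\n U|\leq C$ by periodicity.

For a bounded drift $\mathbf b$, solutions of $\partial_t\varphi-\Delta\varphi-\mathbf b\cdot\n\varphi=0$ satisfy
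\begin{equation}\label{Eq:Kernel}
\|\n\varphi(t)\|_\infty\leq\mathsf k(t)\operatorname{osc}\varphi(0),\qquad \mathsf k(t):=Ct^{-1/2}e^{-2ct}.
\end{equation}
This is classical: Duhamel's formula gives it for $t\leq1$, and the oscillation decays exponentially by Harnack's inequality. By duality, if $\partial_tw-\Delta w+\n\cdot(w\mathbf b)=\n\cdot j+g$, where $g$ and $w(0)$ have zero mean, then
\begin{equation}\label{Eq:Dual}
\|w(t)\|_1\leq C\mathsf k(t)\|w(0)\|_{\rm TV}+C\int_0^t\mathsf k(t-t')\big(\|j(t')\|_1+\|g(t')\|_1\big)dt'.
\end{equation}

(a) Given $v\in\mathscr V$, solve the three equations in turn to obtain $U$, $m$ and a new function $\widetilde v\in\mathscr V$. Let $\|w\|_*=\sup_te^{-ct}\|w(t)\|$, with the $L^1$ norm for $m$ and the $L^\infty$ norm otherwise. For two inputs, \eqref{Eq:Kernel} and \eqref{Eq:Dual} yield
\[
\|m^1-m^2\|_*\leq C\|\n U^1-\n U^2\|_*\leq C\|v^1-v^2\|_*.
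\]
The comparison principle gives
\[
\|(\widetilde v^1-\widetilde v^2)(t)\|_\infty\leq e^{Cht}\|(\widetilde v^1-\widetilde v^2)(0)\|_\infty+Ch\int_0^te^{Ch(t-t')}\|(m^1-m^2)(t')\|_1\,dt'.
\]
Thus $v\mapsto\widetilde v$ has Lipschitz constant $Ch$, whatever $T$ is, and it is a contraction for small $h$.

If the horizons differ, the bound on $\|\n U^1-\n U^2\|_\infty$ has the extra term $C\min(1,\mathsf k(T^1-t))$. Its weighted norm is at most $Ce^{-cT^1}$, and \eqref{Eq:Dep} follows.

(b), (c) Convolving the third equation with $\rho$ shows that $\|\partial_tf\|_\infty\leq Ch$. Also, $f(t)$ stays in a compact subset of $\mathscr C(\T)$. Hence $Y=U-\overline U[f]-\int_t^T\lambda[f]$ solves
\[
-\partial_tY-\Delta Y-\tfrac12\n(U+\overline U[f])\cdot\n Y=\partial_t\overline U[f]=O(h),\qquad |Y(T)|\leq C.
\]
So $|Y|\leq C(1+hT)$, which is (c), and $\|\n Y(t)\|_\infty\leq C\mathsf k(T-t)+Ch$. Now apply \eqref{Eq:Dual} to $w=m-\overline m[f]$, with $\mathbf b=\n\overline U[f]$, $j=-m\n Y$ and $g=-\partial_t\overline m[f]$. We obtain $\|m-\overline m[f]\|_1\leq Ch$ for $h^{-1/2}\leq t\leq T-h^{-1/2}$, which is (b).
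\end{proof}

\section{Proof of Theorem \ref{Th:Second}: habitats made of patches}\label{Se:Patches}

The results of this section will also serve for Theorem \ref{Th:First}. Let $D$ be either a small open ball or the whole torus. Fix $N\geq1$, $q_1,\dots,q_N>0$ and $R\geq1$. For $z=(z_0,\dots,z_N)$, let $|z|$ be the $\ell^1$ norm, and define the migration matrix $Q$ by
\begin{equation}\label{Eq:Q}
(Qz)_0=\frac1R\sum_{k\geq1}q_k(z_k-z_0),\qquad (Qz)_k=q_k(z_0-z_k)\quad(k\geq1).
\end{equation}

\subsection{The profiles}
For $1\leq k\leq N$, take sets $\Omega_k\Subset O_k\Subset D$ that are the images of concentric balls under a diffeomorphism of $D$, the $\overline{O_k}$ being disjoint. Put $\Omega_0=D\setminus\bigcup_k\overline{O_k}$, which is connected. We call $O_k\setminus\overline{\Omega_k}$ the $k$-th \emph{moat}.

A \emph{system of profiles} consists of such domains and of smooth functions $\phi_0,\dots,\phi_N\geq0$ on $\T$ with the following properties:
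\begin{itemize}
\item $\{\phi_k>0\}=\Omega_k$;
\item in $\Omega_k$, near the boundary, $\phi_k$ is a multiple of $\exp(-1/\operatorname{dist}(\cdot,\partial\Omega_k))$;
\item $\|\phi_0\|_2^2=R\|\phi_k\|_2^2$ for all $k\geq1$.
\end{itemize}
We write
\[
\fa_k=\frac{\phi_k^2\,dx}{\|\phi_k\|_2^2},\qquad \fb_k=\phi_k\,dx,\qquad \varkappa_k=\int\phi_k\,d\fa_k,\qquad Jz=\sum_kz_k\phi_k.
\]

\begin{lemma}\label{Le:Profiles}
Let $\fa_k^*$ be probability measures and $\fb_k^*$ finite positive measures on $D$. There is a sequence of systems of profiles along which $\fa_k\rightharpoonup\fa_k^*$ and $\fb_k\rightharpoonup\fb_k^*$ for all $k$, and $\varkappa_k/\varkappa_0\to0$ for $k\geq1$.
\end{lemma}
\begin{proof}
By density we may assume that all the measures have finite and pairwise disjoint supports. Since $d\geq2$, compactly supported diffeomorphisms of $D$ act transitively on ordered finite configurations of points. We can thus choose the domains so that $\Omega_k$ contains the supports of $\fa_k^*$ and $\fb_k^*$.

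Let $\phi_k$ be the sum of three terms. The first is a small multiple of a function with the required support and boundary behaviour. The second is a mollification of $\fb_k^*$. The third consists of narrow bumps at the atoms of $\fa_k^*$. The squared $L^2$ norm of each bump is the mass of its atom times $L$ if $k\geq1$, and times $RL$ if $k=0$.

Fix the first two terms, take $L$ large, and then make the bumps narrow, those with $k=0$ last. At fixed $L^2$ norm, the $L^1$ norm of a bump tends to $0$ and its $L^3$ norm tends to infinity. This gives the three limits. Multiplying each $\phi_k$ by a factor close to $1$ restores the exact normalisation.
\end{proof}

\subsection{The linear operator}
Fix a system of profiles and $\kappa>0$, and let $\phi=\sum_k\phi_k$. Let $\operatorname{cap}_k$ be the Dirichlet integral of the harmonic function in the $k$-th moat with boundary values $0$ and $1$. Choose a smooth $\Psi>0$ on $\T$ such that
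\begin{itemize}
\item $\Psi^2=q_k\|\phi_k\|_2^2/\operatorname{cap}_k$ near the closure of the $k$-th moat;
\item $\Delta\Psi=\kappa\Psi$ near $\T\setminus D$ (solve a Dirichlet problem outside a slightly smaller ball).
\end{itemize}
For small $\delta>0$ set
\[
\Phi=\phi+\delta\Psi,\qquad V_\delta=-\frac{\Delta\Phi}\Phi,\qquad \A=-\Delta-V_\delta,
\]
so that $\A\Phi=0$ and $\langle\A v,v\rangle=\int\Phi^2|\n(v/\Phi)|^2\geq0$.

Near $\{\phi=0\}$ both $\phi$ and $\Psi$ are subharmonic, and away from this set $V_\delta\to-\Delta\phi/\phi$ uniformly. Hence there is $M\geq2$, \emph{independent of $\kappa$}, such that for small $\delta$
\begin{equation}\label{Eq:V}
V_\delta\leq M-1\ \text{ in }\T,\qquad V_\delta=-\kappa\ \text{ in }\T\setminus D.
\end{equation}
For each $a\in(0,1)$ we have $|\n\phi|\leq C_a\phi^{1-a}$. Therefore
\begin{equation}\label{Eq:IntV}
-\int V_\delta=\int\frac{|\n\Phi|^2}{\Phi^2}\leq\delta^{-o(1)}.
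\end{equation}
From now on, constants are independent of $\delta$, and $o(1)$ refers to $\delta\to0$. Let $P$ be the orthogonal projection onto $\operatorname{Ran}J$. Define a symmetric non-negative operator $H$ on $\operatorname{Ran}J$ by $HJ=-JQ$.

\begin{lemma}\label{Le:Spectral}
\begin{enumerate}[(a)]
\item If $\|v_\delta\|_2\leq C$ and $\langle\A v_\delta,v_\delta\rangle\to0$, then a subsequence of $v_\delta$ converges in $L^2$ to an element of $\operatorname{Ran}J$. In particular, the $(N+2)$-th eigenvalue of $\A$ is bounded below by some $c>0$.
\item $\mathcal R_\delta:=(1+\delta^{-2}\A)^{-1}$ converges to $\mathcal R_0:=(1+H)^{-1}P$ in operator norm, both on $L^2(\T)$ and on $\mathscr C(\T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{Eq:V}, $v_\delta$ is bounded in $H^1$. Let $v$ be a subsequential limit. Since $\int\Phi^2|\n(v_\delta/\Phi)|^2\to0$, $v$ is a multiple of $\phi_k$ on $\Omega_k$, and a multiple of $\Psi$ on each moat and outside $D$. As $v\in H^1$ has zero trace on each $\partial\Omega_k$, the multiples of $\Psi$ vanish. If the gap failed, we would obtain $N+2$ orthonormal elements of $\operatorname{Ran}J$.

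(b) Let $f_\delta\rightharpoonup f$ in $L^2$ and $v_\delta=\mathcal R_\delta f_\delta$. Then $\|v_\delta\|_2\leq C$ and $\langle\A v_\delta,v_\delta\rangle\leq C\delta^2$, so $v_\delta\to Jz$ along a subsequence. Since $\Phi\geq\delta\Psi$, the functions $Z_\delta=v_\delta/\Phi$ have bounded Dirichlet integrals. They converge to $z_k$ locally in $\Omega_k$, so they are bounded in $H^1(\T)$.

Given $y\in\R^{N+1}$, let $\chi$ equal $y_k$ on $\Omega_k$, equal $y_0$ outside $D$, and be harmonic in the moats. Testing the equation with $\Phi\chi$ gives
\[
\langle v_\delta,\Phi\chi\rangle+\int_{\rm moats}\Psi^2\,\n Z_\delta\cdot\n\chi=\langle f_\delta,\Phi\chi\rangle.
\]
The integral tends to $\|\phi_1\|_2^2\sum_{k\geq1}q_k(z_k-z_0)(y_k-y_0)=\langle HJz,Jy\rangle$. Hence $Jz=\mathcal R_0f$. Since the weakly convergent sequence $f_\delta$ was arbitrary and $\mathcal R_0$ is compact, the convergence holds in norm on $L^2$.

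For the uniform norm, write
\[
\mathcal R_\delta=\delta^2\int_0^1e^{-\delta^2\tau}e^{-\tau\A}\,d\tau+e^{-\delta^2}e^{-\A}\mathcal R_\delta.
\]
The kernel of $e^{-\tau\A}$ is at most $e^{M\tau}$ times the heat kernel. So the first term is $O(\delta^2)$ on $\mathscr C(\T)$, and $e^{-\A}:L^2\to\mathscr C(\T)$ is uniformly bounded. It remains to see that $e^{-\A}\phi_k\to\phi_k$ uniformly. This holds because $\A\phi_k=\delta(\phi_k\Delta\Psi-\Psi\Delta\phi_k)/\Phi$ tends to $0$ uniformly, as $\Delta\phi_k$ vanishes on $\partial\Omega_k$.
\end{proof}

Let $P_\delta$ be the spectral projection of $\A$ for its first $N+1$ eigenvalues. By (b), $P_\delta\to P$ and $\delta^{-2}\A P_\delta\to HP$ in norm. The weights of Definition \ref{De:Real} will be the smooth positive functions
\[
\psi_k:=\|\phi_k\|_2^{-2}\,e^{-\A/\delta}\phi_k.
\]
Splitting $\phi_k$ along $P_\delta$ and using the gap, we find
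\begin{equation}\label{Eq:Psi}
\psi_k\to\|\phi_k\|_2^{-2}\phi_k,\qquad \delta^{-2}\A\psi_k\to\|\phi_k\|_2^{-2}H\phi_k\qquad\text{in }L^2.
\end{equation}

\subsection{Reduction to finitely many unknowns}
Let $v>0$ solve $\partial_\tau v+\A v=Wv$, with $W$ bounded and continuous. Set
\[
\ell=\langle v,\Phi\rangle,\qquad E=\frac{\|(1-P_\delta)v\|_2}\ell,\qquad z_k=\delta^{-2}\langle v,\psi_k\rangle>0,\qquad s=\delta^2\tau.
\]

\begin{lemma}\label{Le:Reduction}
We have
\begin{equation}\label{Eq:E}
\frac{dE}{d\tau}\leq-cE+C\|W\|_\infty(1+E).
\end{equation}
Let $\iota>0$ be small, and let $\delta$ be small depending on $\iota$. Whenever $E\leq\iota$,
\begin{equation}\label{Eq:Reduced}
\begin{gathered}
\|\delta^{-2}v-Jz\|_2\leq C\iota|z|,\\
\Big|\frac{dz_k}{ds}-(Qz)_k-z_k\int\delta^{-2}W\,d\fa_k\Big|\leq C\iota\big(1+\delta^{-2}\|W\|_2\big)|z|.
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
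Let $v^\perp=(1-P_\delta)v$. Since $v\geq0$ and $0\leq\phi_k\leq\Phi$, we have $\|Pv\|_2\leq C\ell$. Thus $\|v\|_2\leq C(\ell+\|v^\perp\|_2)$. Inequality \eqref{Eq:E} now follows from
\[
\frac d{d\tau}\|v^\perp\|_2\leq-c\|v^\perp\|_2+\|W\|_\infty\|v\|_2,\qquad\Big|\frac{d\ell}{d\tau}\Big|\leq\|W\|_\infty\ell.
\]
If $E\leq\iota$, then $\|v-Pv\|_2\leq C\iota\|v\|_2$, while $\|Pv-\delta^2Jz\|_2=o(1)\|v\|_2$ by \eqref{Eq:Psi}. This gives the first estimate in \eqref{Eq:Reduced}. With $\vartheta=\delta^{-2}v$,
\[
\frac{dz_k}{ds}=-\langle\vartheta,\delta^{-2}\A\psi_k\rangle+\langle\delta^{-2}W\vartheta,\psi_k\rangle.
\]
By \eqref{Eq:Psi}, the first term is $(Qz)_k+o(1)|z|$. In the second we replace $\vartheta$ by $Jz$, using $0<\psi_k\leq C\Phi$. We then replace $\psi_k$ by its limit, using $\|Jz\|_\infty\leq C|z|$.
\end{proof}

\begin{lemma}\label{Le:Steady}
Let $z^*\in(0,\infty)^{N+1}$. Let $\mathcal W_\delta$, $\delta\geq0$, be $\mathscr C^1$ maps from a neighbourhood of $Jz^*$ in $\mathscr C(\T)$ to $\mathscr C(\T)$, with $\mathcal W_\delta\to\mathcal W_0$ in $\mathscr C^1$. Assume that $z^*$ is a non-degenerate zero of
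\begin{equation}\label{Eq:Limit}
z\mapsto\Big((Qz)_k+z_k\int\mathcal W_0[Jz]\,d\fa_k\Big)_{0\leq k\leq N}.
\end{equation}
Then, for small $\delta$, the equation $\delta^{-2}\A\vartheta=\vartheta\,\mathcal W_\delta[\vartheta]$ has exactly one solution in a fixed neighbourhood of $Jz^*$. This solution is positive and tends to $Jz^*$.
\end{lemma}
\begin{proof}
The equation reads
\begin{equation}\label{Eq:Fixed}
\vartheta=\mathcal R_\delta\big(\vartheta+\vartheta\,\mathcal W_\delta[\vartheta]\big).
\end{equation}
For $\delta=0$, its solutions are the functions $Jz$ with $z$ a zero of \eqref{Eq:Limit}. Its linearisation at $Jz^*$ is an injective finite-rank perturbation of the identity, hence invertible. Lemma \ref{Le:Spectral}(b) and the implicit function theorem give everything except positivity.

Testing the equation with the negative part of $\vartheta$ gives $\langle\A\vartheta_-,\vartheta_-\rangle\leq C\delta^2\|\vartheta_-\|_2^2$. Suppose $\vartheta_-\not\equiv0$ along a sequence. By Lemma \ref{Le:Spectral}(a), $\vartheta_-/\|\vartheta_-\|_2$ then has a non-zero limit in $\operatorname{Ran}J$. This is impossible, since $\vartheta_-$ vanishes on any given compact subset of $\bigcup_k\Omega_k$ for small $\delta$. The strong maximum principle concludes the proof.
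\end{proof}

\section{Proof of Theorem \ref{Th:Second}: the finite-dimensional system}\label{Se:ODE}

By \eqref{Eq:G} and \eqref{Eq:Reduced}, the patches will compete through the matrix $\int G\star\fb_j\,d\fa_k$. We first show that its rows can be varied freely in an open set. Since $G(0)>0$, we can fix a ball $D$, centred at $0$, such that $G>0$ on $D-D$.

\begin{lemma}\label{Le:Open}
For each $N$ there are $y_0,\dots,y_N\in D$ such that the convex hull of $\{(G(x-y_j))_{0\leq j\leq N}:x\in D\}$ has a non-empty interior $\mathcal O\subset(0,\infty)^{N+1}$.
\end{lemma}
\begin{proof}
We need the functions $1,G(\cdot-y_0),\dots,G(\cdot-y_N)$ to be linearly independent on $D$. So it suffices to show that the functions $G(\cdot-y)|_D$, $y\in D$, span an infinite-dimensional space.

Suppose that this space has dimension $L<\infty$. Fix a coordinate vector $e_i$ and a small irrational $a$. There are real numbers $c_0,\dots,c_L$, not all zero, with $\sum_lc_lG(\cdot-lae_i)=0$ on $D$. Hence
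\[
0=\sum_{l,l'}c_lc_{l'}G((l'-l)ae_i)=\sum_k\widehat G(k)\Big|\sum_lc_le^{2\pi\mathrm i\,lak_i}\Big|^2.
\]
As $\widehat G\geq0$, the coordinate $k_i$ takes at most $L$ values on the support of $\widehat G$. This holds for every $i$, so $\rho$ is a trigonometric polynomial, a contradiction.
\end{proof}

In the rest of this section, a prime denotes $d/ds$. ``Eventually'' means ``from some time on'', this time being locally bounded as a function of the initial point. For $X\in[0,\infty)^N$ we write $|X|$ for the $\ell^1$ norm, and
\[
\xi=(X_1-1,\dots,X_n-1).
\]
By \eqref{HF},
\begin{equation}\label{Eq:f}
F_j(\xi)=1-X_j+X_jf_j(X_1,\dots,X_n),\qquad\text{with }f_j\in\mathscr C_c^\infty((0,\infty)^n).
\end{equation}

\begin{lemma}\label{Le:Network}
There are $N\geq n$, $\sigma\in(0,1)$, $q\in[\sigma,1]^N$ and a matrix $a$, with $X\cdot aX\geq0$ on $[0,\infty)^N$, such that the vector field
\[
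\mathcal F_k(X)=q_k(1-X_k)-X_k(aX)_k
\]
has the following properties.
\begin{enumerate}[(a)]
\item Every curve in $[0,\infty)^N$ with $|X'-\mathcal F(X)|\leq\sigma^2$ eventually satisfies
\begin{equation}\label{Eq:Track}
X\in[0,3]^N,\qquad|\xi'-\sigma F(\xi)|\leq\eta\sigma.
\end{equation}
If $X(0)\in[0,2]^N$, this holds from time $|\log\sigma|$ on, and $\xi$ moves by at most $\eta$ before then.
\item The zeros of $\mathcal F$ in $[0,\infty)^N$ are positive and non-degenerate. They are in bijection with the zeros $\zeta$ of $F$, with $|\xi-\zeta|\leq\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For functions of $Y\in[0,\infty)^n$, consider the sum of the uniform norm and of the $\mathscr C^1([0,3]^n)$ norm. The closed span of the functions $(1+p\cdot Y)^{-1}$, $p\in(0,\infty)^n$, contains all their derivatives in $p$ at $p=(1,\dots,1)$. It therefore contains $(1+|Y|)^{-1}\Pi\big(Y/(1+|Y|)\big)$ for every polynomial $\Pi$. By the Weierstrass theorem on the simplex, it contains each $f_j$.

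We can thus approximate $f_j$ in this norm, as well as we like, by
\[
\widetilde f_j=\sum_{i=n+1}^N\frac{c_{ji}}{L_i},\qquad L_i=1+\sum_{j\leq n}p_{ij}X_j,\qquad p_{ij}>0.
\]
Define
\[
\mathcal F_j=\sigma\Big(1-X_j+X_j\sum_{i>n}c_{ji}X_i\Big)\quad(j\leq n),\qquad \mathcal F_i=1-X_iL_i\quad(i>n).
\]
This field has the required form, and $X\cdot aX=\sum_{i,j}(p_{ij}-\sigma c_{ji})X_iX_j\geq0$ for small $\sigma$. The constants below do not depend on $\sigma$.

For $i>n$ we have $X_i'\leq2-X_i$, so $X_i$ enters $[0,3]$ and stays there. From then on $|X_j'|\leq C\sigma(1+X_j)$ for $j\leq n$, whence $|L_i'|\leq C\sigma L_i$ and
\[
(X_i-1/L_i)'=-L_i(X_i-1/L_i)+O(\sigma).
\]
After a further time $|\log\sigma|$ we have $X_i=1/L_i+O(\sigma)$. Consequently
\[
|X_j'-\sigma F_j(\xi)|\leq\sigma\big(\|\widetilde f_j-f_j\|_\infty+C\sigma\big)(1+X_j).
\]
In particular $X_j'\leq-\sigma$ when $X_j\geq3$, and \eqref{Eq:Track} follows. If $X(0)\in[0,2]^N$, then $\xi$ moves by $O(\sigma|\log\sigma|)$ up to time $|\log\sigma|$. This proves (a).

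At a zero of $\mathcal F$ we have $X_i=1/L_i$, $X_j\leq3$ and $1-X_j+X_j\widetilde f_j=0$. The last system is $\mathscr C^1$-close to $F=0$ on $[0,3]^n$. Its Jacobian is, up to the factor $\sigma$, the Schur complement in $D\mathcal F$ of the invertible block $\operatorname{diag}(-L_i)$. This proves (b).
\end{proof}

We now embed $\mathcal F$ in a competition system of the kind allowed by Lemma \ref{Le:Open}. Patch $0$ acts as a large reservoir. For $z\in(0,\infty)^{N+1}$ we put $X_k=z_k/z_0$.

Choose $g\in\mathcal O$ with $g_1\neq g_0$, and put $a_{k0}=0$. Choose $b_1,\dots,b_N$ so large that, for each $k\geq1$, the vector $(g_0,g_1+a_{k1}/b_1,\dots,g_N+a_{kN}/b_N)$ lies in $\mathcal O$. We take $b_1$ large compared with the others, so that $l_1:=b_1(1-g_1/g_0)$ satisfies
\begin{equation}\label{Eq:b1}
6\sum_{j\geq2}b_j|1-g_j/g_0|\leq\eta|l_1|.
\end{equation}
For $R$ large, set $b_0=R/g_0$, $l_0=b_0+l_1$ and
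\[
A_{0j}=g_jb_j,\qquad A_{kj}=g_jb_j+a_{kj}+1/R\quad(k\geq1).
\]
Each row of $(A_{kj}/b_j)$ then lies in $\mathcal O$. In particular, $A$ has positive entries. With $Q$ as in \eqref{Eq:Q}, let
\[
\mathcal Z^A_k(z)=(Qz)_k+z_k\big(R-(Az)_k\big).
\]
An \emph{approximate solution} is a curve in $(0,\infty)^{N+1}$ such that
\[
|z'-\mathcal Z^A(z)|\leq\iota_0(1+|z|)|z|.
\]

\begin{proposition}\label{Pr:ODE}
There is $C_1\geq4N$ such that the following holds if $R$ is large and $\iota_0\leq R^{-4}$ is small depending on $R$. Let $\mathcal B=\{\frac12\leq z_0\leq2,\ |X|\leq C_1\}$.
\begin{enumerate}[(a)]
\item Every approximate solution eventually lies in $\mathcal B$, satisfies \eqref{Eq:Track}, and satisfies
\begin{equation}\label{Eq:Mass}
|b\cdot z-l_0-l_1\xi_1|\leq\eta|l_1|.
\end{equation}
\item If at some time $z\in\mathcal B$ and $X\in[0,\frac74]^N$, then the conclusions of (a) hold after a further time $R^{-1/2}+|\log\sigma|$, during which $\xi$ moves by at most $2\eta$.
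\item If at some time $z_0\geq2$ and $|X|\leq1/R$, then within time $2/R$ the curve reaches a point of $\mathcal B$ with $|X|\leq\eta$.
\item If $\max|\widetilde A_{kj}-A_{kj}|\leq\iota_0$, then the positive zeros of $\mathcal Z^{\widetilde A}$ are non-degenerate. They are in bijection with the zeros $\zeta$ of $F$, with $|\xi-\zeta|\leq2\eta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Constants without a subscript $R$ are independent of $R$. Put $\gamma=(g_jb_j)_{j\geq1}$.

(a), (b) The quantity $y=Rz_0+\sum_{k\geq1}z_k$ is conserved by $Q$. Since $A$ has positive entries, $y'\leq2Ry-c_Ry^2$ for small $\iota_0$. So eventually $|z|\leq C_R$. We choose $\iota_0$ so small that $\iota_0(1+|z|)\leq R^{-3}$ on this set, and later also on $\mathcal B$. There,
\begin{align}
z_0'/z_0&=R(1-z_0)-z_0\,\gamma\cdot X+r_0,\label{Eq:z0}\\
X_k'&=q_k(1-X_k)-z_0X_k(aX)_k-X_k\big(|z|/R+r_0\big)+O(R^{-3})(1+|X|),\label{Eq:X}
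\end{align}
where
\[
r_0=\frac1R\sum_kq_k(X_k-1)+O(R^{-3})(1+|X|)\geq-\frac CR.
\]
Summing \eqref{Eq:X} and using $X\cdot aX\geq0$, we get $|X|'\leq C-\frac\sigma2|X|$. This fixes $C_1$. Once $|X|\leq C_1$ we have $r_0=O(1/R)$, and \eqref{Eq:z0} drives $z_0$ into $[\frac12,2]$. Thus $\mathcal B$ is absorbing and forward invariant.

In $\mathcal B$, the function $Y=R(1/z_0-1)-\gamma\cdot X$ satisfies $(1/z_0)'=-Y-r_0/z_0$. Hence $Y'=-RY+O(1)$ and $|Y|\leq CR$. After a time $R^{-1/2}$, during which $X$ moves by $O(R^{-1/2})$, we therefore have $Y=O(1/R)$, that is,
\[
z_0=1-\gamma\cdot X/R+O(R^{-2}).
\]
It follows that
\[
X'=\mathcal F(X)+O(1/R),\qquad b\cdot z=b_0+\sum_{j\geq1}b_j(1-g_j/g_0)X_j+O(1/R).
\]
Lemma \ref{Le:Network}(a) and \eqref{Eq:b1} give (a) and (b).

(c) As long as $z_0\geq2$ and $|X|\leq1$, the error in $z'$ is at most $5\iota_0z_0^2$. The same computation then gives
\[
z_0'\leq-Rz_0^2/4,\qquad |X|'\leq C-z_0\big(|X|/R-10\iota_0\big).
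\]
This phase lasts at most $2/R$, and $|X|'\leq C$ whenever $|X|\geq1/R$. So it ends with $z_0=2$ and $|X|\leq C/R$.

(d) A positive zero of $\mathcal Z^{\widetilde A}$ is a constant approximate solution, so it lies in $\mathcal B$. Use the variables $(z_0,X)$ and divide the equation for $z_0$ by $Rz_0$. On $\mathcal B$, the resulting system is $O(1/R)$-close in $\mathscr C^1$ to
\[
1-z_0=0,\qquad q_k(1-X_k)-z_0X_k(aX)_k=0.
\]
We conclude with Lemma \ref{Le:Network}(b).
\end{proof}

\section{Proof of Theorem \ref{Th:Second}: the global dynamics}\label{Se:End}

\subsection{Choice of the parameters}
Fix $D,N,q,b,R,A,\iota_0$ as in Section \ref{Se:ODE}. By Lemma \ref{Le:Open} there are probability measures $\fa_k^*$ on $D$ such that $A_{kj}=b_j\int G(x-y_j)\,d\fa_k^*(x)$. Let $\fb_j^*$ be the Dirac mass at $y_j$ with weight $b_j$.

By Lemma \ref{Le:Profiles} we can choose the profiles, and then a small $\beta>0$, so that
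\[
\widetilde A_{kj}:=\int(G\star\phi_j+\beta\phi_j)\,d\fa_k
\]
satisfies
\begin{equation}\label{Eq:Close}
\max_{k,j}|\widetilde A_{kj}-A_{kj}|\leq\frac{\iota_0}2,\qquad\text{and}\qquad\Big|\int Jz-b\cdot z\Big|\leq\eta|l_1|\ \text{ on }\mathcal B.
\end{equation}
The number $\kappa$ is fixed in Lemma \ref{Le:Apriori} below. Then $\iota$, $\delta$ and $h$ are taken small, in this order. We set
\[
V=V_\delta+\delta^2R,\qquad \alpha=\min\big(\delta^3,\eta/\|V\|_{\mathscr C^p}\big).
\]
Thus $\|K_1-1\|_{\mathscr C^p}\leq\eta$, and the first statement of the theorem is Proposition \ref{Pr:Fleet}(a).

We move the origin of time to $\tau=\sqrt h$. By Proposition \ref{Pr:Fleet}(b), for small $h$ and up to the original time $T-1/\e$, the stock is a positive solution of
\begin{equation}\label{Eq:Main}
\partial_\tau v+\A v=Wv,\qquad W=\delta^2R-\beta v-\G[v]+e,\qquad|e|\leq\delta^3.
\end{equation}

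\subsection{All solutions become small}
Lemma \ref{Le:Reduction} is useful only when $W$ is small. The next estimate, which is independent of the initial datum, is what makes the result global.

\begin{lemma}\label{Le:Apriori}
If $\kappa$ is large enough and $\delta$ is small, every positive solution of \eqref{Eq:Main} satisfies
\begin{equation}\label{Eq:Apriori}
\|v(\tau)\|_1\leq\frac{M+1/\tau}\beta\quad(\tau>0),\qquad \|v(\tau)\|_\infty+\|W(\tau)\|_\infty\leq C\Big(\delta^2+\frac1\tau\Big)\quad(\tau\geq4).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{Eq:G} and \eqref{Eq:V},
\begin{equation}\label{Eq:L1}
\frac d{d\tau}\|v\|_1\leq M\|v\|_1-\beta\|v\|_1^2,
\end{equation}
which gives the first bound. Hence $|\G[v]|\leq M_1:=C_\rho(M+1)/\beta$ for $\tau\geq1$.

Let $y=\|v\|_2$. Since $\A\geq0$ and $\int v^3\geq y^3$, we have $dy/d\tau\leq(M_1+1)y-\beta y^2$ for $\tau\geq1$. Thus, for $\tau\geq2$,
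\[
y\leq Y:=\beta^{-1}\max(M_1+2,4M).
\]
The number $Y$ does not depend on $\kappa$.

Let $y_{\rm out}=\|v\|_{L^2(\T\setminus D)}$. As $G\geq0$ on $D-D$,
\[
\int v^2\,G\star v\geq-2\|G\|_\infty y^2y_{\rm out}.
\]
By \eqref{Eq:V}, and because $y\leq Y$,
\[
\langle\A v,v\rangle\geq\frac yY\langle\A v,v\rangle\geq\frac yY\big(\kappa y_{\rm out}^2-My^2\big).
\]
Finally, $|\G[v]-G\star v|\leq C\delta^3$. Therefore
\begin{align*}
y\frac{dy}{d\tau}&\leq C\delta^2y^2-\beta y^3+2\|G\|_\infty y^2y_{\rm out}-\frac{\kappa y}Yy_{\rm out}^2+\frac MYy^3\\
&\leq C\delta^2y^2-\Big(\frac{3\beta}4-\frac{Y\|G\|_\infty^2}\kappa\Big)y^3.
\end{align*}
Take $\kappa=4Y\|G\|_\infty^2/\beta$. Then $y\leq C(\delta^2+1/(\tau-2))$. Since $\partial_\tau v-\Delta v\leq(M+M_1)v$, we have $\|v(\tau)\|_\infty\leq Cy(\tau-1)$, and \eqref{Eq:Apriori} follows.
\end{proof}

By \eqref{Eq:E} and \eqref{Eq:Apriori}, there is $\tau_1\geq4$, depending on $\iota$ but not on $\delta$, such that
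\begin{equation}\label{Eq:Entry}
E(\tau)\leq\frac\iota2+e^{-c(\tau-\tau_1)/2}E(\tau_1)\qquad(\tau\geq\tau_1).
\end{equation}
When $E\leq\iota$ and $\|v\|_1\leq C$, \eqref{Eq:G} and \eqref{Eq:Reduced} give
\begin{equation}\label{Eq:W}
\big\|\delta^{-2}W-(R-\beta Jz-G\star Jz)\big\|_2\leq C\iota(1+|z|).
\end{equation}
Hence $|dz/ds-\mathcal Z^{\widetilde A}(z)|\leq C\iota(1+|z|)|z|$. By \eqref{Eq:Close}, \emph{$z$ is then an approximate solution}, provided $\iota$ is small. Observe also that $\pi(\theta)=(X_j-1)_{j\leq n}$, so the two meanings of $\xi$ agree.

\subsection{Proof of \ref{R1}, \ref{R2} and \ref{R3}}

\paragraph{Property \ref{R1}}
Fix all the parameters and an admissible $\theta_0$. The growth rate in the third equation of \eqref{Eq:Scaled} is bounded independently of $T$ and $m_0$. So, at any given time, $E$ is bounded and $z$ lies in a compact subset of $(0,\infty)^{N+1}$, uniformly in $T$ and $m_0$. By \eqref{Eq:Entry} and Proposition \ref{Pr:ODE}(a), we obtain \eqref{Eq:Orbit} with $\omega=\mu\delta^2\sigma$.

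On the same time interval, \eqref{Eq:Expand}, \eqref{Eq:Reduced}, \eqref{Eq:Mass} and \eqref{Eq:Close} give
\begin{equation}\label{Eq:Lambda}
\big|(\alpha\delta^2)^{-1}\lambda[\alpha\rho\star v]-l_0-l_1\xi_1\big|\leq3\eta|l_1|.
\end{equation}
Both $\xi$ and $\lambda[\alpha\rho\star v]$ are bounded at all times. Since $u(0,\cdot)/T=\nu^2hU(0,\cdot)/S$, Proposition \ref{Pr:Fleet}(c) gives \eqref{Eq:Value} for small $h$, with $\Lambda_i=\nu^2\alpha\delta^2l_i$.

\paragraph{Property \ref{R2}}
Let $z^\zeta=(1,1+\zeta_1,\dots,1+\zeta_n,1,\dots,1)$ and $\theta_0^\zeta=\mu\beta\delta^2Jz^\zeta$. For small $h$ we have $\|v(0)-\delta^2Jz^\zeta\|_\infty\leq\delta^3$ at the new origin of time. Thus $E(0)=o(1)$ and $z(0)=z^\zeta+o(1)$.

By \eqref{Eq:L1} and the comparison principle, $\|v\|_\infty+\|W\|_\infty=O(\delta^2)$ on $[0,\tau_1]$. So \eqref{Eq:E} and \eqref{Eq:Entry} give $E\leq\iota$ at all times. Proposition \ref{Pr:ODE}(b) now yields \ref{R2}.

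\paragraph{Property \ref{R3}}
Let $v=\delta^2\vartheta$ be a positive steady state of \eqref{Eq:Main} with $e=0$. Letting $\tau\to\infty$ in \eqref{Eq:Apriori} and \eqref{Eq:Entry}, we get $\|\vartheta\|_\infty\leq C$ and $E\leq\iota$. Hence $z\in\mathcal B$ by Proposition \ref{Pr:ODE}(a).

Moreover, $\vartheta$ solves \eqref{Eq:Fixed} with $\mathcal W_\delta[\vartheta]=R-\beta\vartheta-\delta^{-2}\G[\delta^2\vartheta]$. By the smoothness of $\overline m[\cdot]$, these maps converge in $\mathscr C^1$ on bounded sets to $\mathcal W_0[\vartheta]=R-\beta\vartheta-G\star\vartheta$. The corresponding field \eqref{Eq:Limit} is $\mathcal Z^{\widetilde A}$.

By Lemma \ref{Le:Spectral}(b), every sequence of such steady states with $\delta\to0$ has a subsequence that converges uniformly to some $Jz^*$. Here $z^*\geq0$ is a zero of $\mathcal Z^{\widetilde A}$ with $z_0^*\geq\frac12$, so it is positive by the form of $Q$. Thus, for small $\delta$, all steady states lie in the neighbourhoods given by Lemma \ref{Le:Steady}, and each neighbourhood contains exactly one. Proposition \ref{Pr:ODE}(d) and \eqref{Eq:Lambda}, together with $\overline\lambda=\nu^2\lambda[\alpha\rho\star v]$, give \ref{R3}.

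\subsection{Starting from the unfished stock}
It remains to prove the third statement. The idea is that, while the stock collapses from its unfished level, the reservoir outcompetes all the other patches. Since $\frac34\e\leq\overline\theta_K\leq\frac54\e$, for small $h$ we have
\[
1\leq\min v(0),\qquad \max v(0)\leq2\min v(0).
\]

\emph{Step 1: a lower bound at a small time.} Let $B=M+1+|\int V|$, so that $\log B=o(|\log\delta|)$ by \eqref{Eq:IntV}. Let $I=\int\log v$. Since $\int\G[v]=0$,
\[
\frac{dI}{d\tau}\geq\int V-1-\beta\|v\|_1.
\]
Together with \eqref{Eq:L1}, this shows that the derivative of $\log\|v\|_1-I$ is at most $B$. So $\log\|v\|_1-I\leq2$ on $[0,1/B]$. On this interval we then have $dI/d\tau\geq-B-\beta e^{2+I}$, and $I(0)\geq0$. Hence $\log\|v\|_1\geq I\geq-C$ at time $1/B$.

At that time, the function $\log(v/\|v\|_1)$ has integral at least $-2$, and its positive part has integral at most $1$. We conclude that
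\begin{equation}\label{Eq:Log}
\int(\log v)_-\leq C\qquad\text{at }\tau=1/B.
\end{equation}

\emph{Step 2: the reduction applies while $z$ is still large.} Let $\chi$ be a smooth cut-off function, equal to $1$ outside $\bigcup_kO_k$ and to $0$ on $\Omega_1,\dots,\Omega_N$. Let $\mathfrak m$ be the probability measure proportional to $\Phi^2\chi^2\,dx$. Its density converges uniformly to that of $\fa_0$. Set
\[
\mathcal L=\int\log Z\,d\mathfrak m,\qquad Z=v/\Phi.
\]
Multiply the equation $\Phi^2\partial_\tau Z=\n\cdot(\Phi^2\n Z)+\Phi^2WZ$ by $\chi^2/Z$ and integrate. The diffusion term contributes
\[
\int\Phi^2\big(\chi^2|\n\log Z|^2-2\chi\n\chi\cdot\n\log Z\big)\geq-\int\Phi^2|\n\chi|^2\geq-C\delta^2.
\]
With Jensen's inequality, we obtain
\begin{equation}\label{Eq:Entropy}
\frac{d\mathcal L}{d\tau}\geq\int W\,d\mathfrak m-C\delta^2,\qquad \mathcal L\leq\log\ell+C.
\end{equation}
By \eqref{Eq:G} and \eqref{Eq:Apriori}, $\int W\,d\mathfrak m\geq-C(1+1/\tau)$. So \eqref{Eq:Log} gives $\mathcal L(\tau)\geq-C(\tau+\log B)$ for $\tau\geq1$.

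In particular, $E(\tau_1)\leq C/\ell(\tau_1)\leq\delta^{-o(1)}$. By \eqref{Eq:Entry}, $E\leq\iota$ from some time $\tau_2=o(|\log\delta|)$ on. From then on $\ell$ is comparable to $\delta^2|z|$. Since also $\ell\leq C$, we find
\begin{equation}\label{Eq:Tau2}
|z|\geq\delta^{-2+o(1)},\qquad \mathcal L-\log\ell\geq-o(|\log\delta|)\qquad\text{at }\tau=\tau_2.
\end{equation}

\emph{Step 3: the reservoir takes over.} Let $\mathcal I$ be the interval from $\tau_2$ to the first later time at which $|z|=1/\delta$. It is bounded, by Proposition \ref{Pr:ODE}(a). Put $w_0=R$ and $w_k=1$ for $k\geq1$. On $\mathcal I$, by \eqref{Eq:Reduced}, \eqref{Eq:W} and \eqref{Eq:Entropy},
\[
\frac{d\log\ell}{ds}=-\frac{\sum_kw_kz_k(\widetilde Az)_k}{\sum_kw_kz_k}+O(\iota)|z|,\qquad \frac{d\mathcal L}{ds}\geq-(\widetilde Az)_0-C\iota|z|.
\]
The first relation and \eqref{Eq:Tau2} imply that $\int_{\mathcal I}|z|\,ds\geq c|\log\delta|$.

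For $k\geq1$ we have $(Az)_k-(Az)_0=z_0(aX)_k+|z|/R$. Using $X\cdot aX\geq0$ and \eqref{Eq:Close}, we deduce that
\[
\frac d{ds}(\mathcal L-\log\ell)\geq|z|\Big(\frac{|X|}{R(R+|X|)}-R^{-4}-C\iota\Big).
\]
Suppose that $|X|\geq1/R$ throughout $\mathcal I$. The bracket is then at least $1/(4R^3)$, so $\mathcal L-\log\ell$ increases by at least $c'|\log\delta|$, with $c'>0$. This contradicts \eqref{Eq:Entropy} and \eqref{Eq:Tau2}.

Hence, at some time in $\mathcal I$, we have $|X|\leq1/R$ and $z_0\geq2$. By Proposition \ref{Pr:ODE}(c) and (b), \eqref{Eq:Orbit} holds from a time at which $\xi$ is within $3\eta$ of $(-1,\dots,-1)$. This time is bounded independently of $T$ and $m_0$. The proof of Theorem \ref{Th:Second} is complete.\qed

\section{Proof of Theorem \ref{Th:First}}

Without noise, the fleet gathers at the best fishing spot. The position of this spot will supply the non-linearity, so no hidden variables are needed. We use Section \ref{Se:Patches} with $D=\T$, $N=n$ and $q_k=1$. We keep the notation $X$, $\xi$, $f_k$ of Section \ref{Se:ODE}, and put $f_0=0$.

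\paragraph{Choice of the habitat}
The assumption on the support gives $\widehat\rho(e_i)>0$. So, for large constants $b_j$, there are positive trigonometric polynomials $\fb_j^*$ such that
\[
\rho\star\fb_0^*=b_0+\sum_{i=1}^d\cos2\pi x_i,\qquad \rho\star\fb_j^*=b_j+\sum_{i=1}^d\cos2\pi x_i+\sin2\pi x_j\quad(j\geq1).
\]
We take $b_1\geq\eta^{-1}\big(d+1+\max_{j\neq1}b_j\big)$.

For $z\geq0$, $z\neq0$, the function $\sum_jz_j\,\rho\star\fb_j^*$ has a unique maximiser $x^*(z)$. It is non-degenerate, lies in $\Sigma=[0,\frac18]^d$, and is given by
\[
\tan2\pi x_j^*=z_j/|z|\quad(j\leq n),\qquad x_j^*=0\quad(j>n).
\]
The map $X\mapsto x^*$ is an embedding, and $f_k$ has compact support. Hence $f_k(X)=\widehat f_k(x^*(z))$ for some smooth function $\widehat f_k$ on $\Sigma$.

The restrictions to $\Sigma$ of the functions $\rho\star g$, with $g$ smooth, are dense in $\mathscr C^1(\Sigma)$. Indeed, a distribution $\mathcal T$ supported in $\Sigma$ that annihilates them satisfies $\rho\star\mathcal T=0$. Given the supports, this identity holds in $\R^d$. The Fourier transforms of $\rho$ and $\mathcal T$ are entire, so $\mathcal T=0$.

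We can therefore choose smooth $g_k$ with $\rho\star g_k$ as close as we like to $\widehat f_k$ in $\mathscr C^1(\Sigma)$, and $g_0=0$. Modifying $g_k$ outside $\Sigma+\operatorname{supp}\rho$, we arrange that $\int g_k=0$. Take $R>\max(1/\eta,\max_k\|g_k\|_\infty)$ and $\fa_k^*=(1-g_k/R)\,dx$. Choose profiles far enough along the sequence of Lemma \ref{Le:Profiles}.

Then, for $v$ in a conical $L^2$-neighbourhood of $\{Jz:z\geq0,\ z\neq0\}$, the function $\rho\star v$ has a unique maximiser $x[v]$, which is non-degenerate and smooth in $v$. Moreover, the function
\[
\widetilde f_k(z):=R-R(\rho\star\fa_k)(x[Jz])
\]
is as close as we like to $f_k(X)$, uniformly in $z$ and in $\mathscr C^1$ on any prescribed compact subset of $\{z_0>0\}$. We also require that $\|R-R\rho\star\fa_0\|_\infty\leq\eta$, and that $\varkappa_k\leq\eta\varkappa_0$ for $k\geq1$.

Let $r$ be a smooth positive function, equal to $R+1$ on $\Omega_0$ and to $R$ on the other patches. Set
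\[
\beta=1/\varkappa_0,\qquad \alpha=1/(R\delta^2),\qquad K=\mu(V_\delta+\delta^2r),\qquad \theta=\mu\beta v,\qquad\tau=\mu t.
\]
The test function $\Phi$ shows that the first eigenvalue of $-\mu\Delta-K$ is negative. The stock solves
\[
\partial_\tau v+\A v=Wv,\qquad W=\delta^2(r-R\,\rho\star m)-\beta v.
\]
As before, $\iota$, $\delta$ and $\e$ are taken small, in this order.

\paragraph{Estimates valid for any fleet}
We have
\[
\frac d{d\tau}\|v\|_2\leq C\delta^2\|v\|_2-\beta\|v\|_2^2,\qquad \partial_\tau v-\Delta v\leq Mv.
\]
So, eventually, $\|v\|_\infty+\|W\|_\infty\leq C\delta^2$, and then $E\leq\iota$ by \eqref{Eq:E}. Put $y=\sum_{k\geq1}z_k$. Whatever $m$ is, \eqref{Eq:Reduced} gives
\begin{equation}\label{Eq:First0}
\frac{dz_0}{ds}=z_0\big(1-z_0+O(\eta)\big)+\frac yR+O(\iota)|z|.
\end{equation}
Here and below, the constants in $O(\eta)$ depend only on $F$. For small $\iota$, the right-hand side is at least $z_0(1-C\eta-z_0)$. So eventually $z_0\geq1-2C\eta\geq\frac12$. All the waiting times depend on $\theta_0$, but not on $T$ or $m$.

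\paragraph{The fleet follows the maximiser}
With $h^2=\mu/\beta$, a fisherman's path $\gamma$ maximises
\[
\beta\int\Big(f(\tau,\gamma)-\frac{h^2}2\Big|\frac{d\gamma}{d\tau}\Big|^2\Big)d\tau,\qquad f=\rho\star v.
\]
The function $f$ is bounded in $\mathscr C^3(\T)$ and Lipschitz in $\tau$, uniformly in $h$. Consider the times $\tau\in[\sqrt h,\mu T-\sqrt h]$ at which the preceding estimates hold. We claim that, as $h\to0$,
\begin{equation}\label{Eq:Follow}
\operatorname{dist}\big(\gamma(\tau),x[v(\tau)]\big)+h\Big|\frac{d\gamma}{d\tau}\Big|\to0,
\end{equation}
uniformly over such times, over equilibria and over optimal paths.

Take sequences of these, with times $\tau_h$, and rescale the paths as $t\mapsto\gamma(\tau_h+ht)$. Their accelerations are bounded, by the Euler--Lagrange equation. Their actions on unit intervals are bounded, by comparison with geodesics. So a subsequence converges in $\mathscr C^1_{\rm loc}(\R)$ to a curve $\gamma_*$, and $f(\tau_h)\to f_*$. Since $E\leq\iota$ and $z_0\geq\frac12$, the function $f_*$ has a unique maximiser $x_*$, and $x[v(\tau_h)]\to x_*$.

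On every compact interval, with fixed endpoints, $\gamma_*$ minimises
\[
\int\Big(\tfrac12|\dot\gamma|^2+\max f_*-f_*(\gamma)\Big)dt.
\]
Comparison with paths that wait at $x_*$ shows that its total action is finite. Hence $\gamma_*$ approaches $x_*$ along sequences of times tending to $+\infty$ and to $-\infty$. The same comparison between these times shows that the action is zero. So $\gamma_*\equiv x_*$, which proves \eqref{Eq:Follow}.

\paragraph{Conclusion}
For small $h$, \eqref{Eq:Reduced} and \eqref{Eq:Follow} give
\[
\frac{dz_k}{ds}=z_0-z_k+z_k\Big(\widetilde f_k(z)-\frac{\varkappa_k}{\varkappa_0}z_k\Big)+O(\iota)|z|\qquad(k\geq1).
\]
Since $f_k$ has compact support, $|z_kf_k(X)|\leq Cz_0$. Thus $dy/ds\leq Cz_0-y/2$. Together with \eqref{Eq:First0}, this yields $d|z|/ds\leq C-|z|/4$, where $C$ depends only on $F$.

So $|z|$ is eventually bounded in terms of $F$. Then $z_0=1+O(\eta)$ eventually, by \eqref{Eq:First0}, and \eqref{Eq:f} gives $d\xi/ds=F(\xi)+O(\eta)$. This is \eqref{Eq:Orbit} with $\omega=\mu\delta^2$. By \eqref{Eq:Follow} and the choice of $b_1$, the payoff per unit of original time is
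\[
\mu\beta\delta^2b_1\big(1+\xi_1+O(\eta)\big),
\]
and it is bounded during the transients. This gives \eqref{Eq:Value}.

If $v(0)=\delta^2J(1,1+\zeta_1,\dots,1+\zeta_n)$, all these estimates hold from $\tau=\sqrt h$ on. These stocks are admissible for small $\delta$, because $\max V_\delta$ is bounded below by a positive constant. This proves \ref{R2}.

Finally, the estimates valid for any fleet apply to an ergodic solution. They force $\overline m$ to be the Dirac mass at $x[v]$. Hence the bounds on $z$ above hold, and $\vartheta=\delta^{-2}v$ solves \eqref{Eq:Fixed} with
\[
\mathcal W_\delta[\vartheta]=r-\beta\vartheta-R\,\rho(\cdot-x[\vartheta]).
\]
On the compact set defined by these bounds, the field \eqref{Eq:Limit} is $\mathscr C^1$-close to $\big(z_0(1-z_0),\ z_0-z_k+z_kf_k(X)\big)$. The zeros of the latter field are non-degenerate and correspond to those of $F$. Property \ref{R3} follows from Lemmas \ref{Le:Spectral}(b) and \ref{Le:Steady}, as in Section \ref{Se:End}.\qed

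\section{Proof of Theorem \ref{Th:Failure}}

\paragraph{Perpetual oscillations}
Take $n=2$, and define $F$ in polar coordinates $(r,\varphi)$ by
\[
\dot r=g(r),\qquad\dot\varphi=\frac{\chi(r)}{2+\cos\varphi}.
\]
The smooth function $g$ is positive on $(0,\frac14)$ and negative on $(\frac14,\infty)$. It equals $r$ near $0$, equals $\frac14-r$ near $\frac14$, and equals $-r$ for $r\geq\frac12$. The cut-off $\chi\in\mathscr C^\infty_c((0,\frac12))$ equals $1$ near $\frac14$.

Then \eqref{HF} holds, and $0$ is the only zero of $F$. Apply Theorem \ref{Th:Second} with $\eta$ small. By \ref{R3}, there is exactly one ergodic solution, and
\[
|\pi(\overline\theta)|\leq\eta,\qquad|\overline\lambda-\Lambda_0|\leq\eta|\Lambda_1|.
\]
For $\theta_0=\overline\theta_K$, inequality \eqref{Eq:Orbit} starts at a point where $r\geq\frac12$. So $|r-\frac14|\leq2\eta$ on an interval $[t_2,T-1/\e]$, with $t_2$ independent of $T$. As $\pi$ is continuous at $\overline\theta$ for the $L^1$ norm, $\theta^T(t)$ stays away from $\overline\theta$ on this interval.

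There we also have $\omega\,dt=(2+\cos\varphi+O(\eta))\,d\varphi$. The mean of $\xi_1=r\cos\varphi$ over each turn is therefore $\frac1{16}+O(\eta)$. By \eqref{Eq:Value}, $|u^T(0,x)/T-\overline\lambda|\geq|\Lambda_1|/32$ for large $T$.

For $\nu=0$, the same argument applies with Theorem \ref{Th:First} and $\theta_0=\theta_0^\zeta$, where $\zeta=(\frac12,0)$.

\paragraph{No limit for the average payoff}
We use the classical path-stretching argument for a horseshoe. Let $Y(\varphi,y)$ be a smooth planar vector field, $1$-periodic in $\varphi$ and supported in a large disc, whose time-one map $\Pi$ is Smale's horseshoe on $[-1,1]^2$. Thus the square contains two disjoint closed rectangles $S_\pm=I_\pm\times[-1,1]$ with the following properties. The map $\Pi$ sends $S_\pm$ into $\R\times(-1,1)$. It sends one vertical side of $S_\pm$ into $\{y_1<-1\}$ and the other into $\{y_1>1\}$.

Choose a smooth function $f(\varphi,y)$, $1$-periodic in $\varphi$, with $|f|\leq\frac1{16}$. We require its integral over one period, along every orbit issued from $S_\pm$, to be $\pm c_0$ for some $c_0>0$. Consider the system
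\[
\dot\xi_1=f(\varphi,y)-\xi_1,\qquad\dot\varphi=1,\qquad\dot y=Y(\varphi,y),
\]
where $|\xi_1|\leq\frac18$ and $(\varphi,y)$ are coordinates on a small solid torus in $\R^3$. This defines a vector field without zeros on a thickened circle inside the ball of radius $\frac12$ of $\R^4$.

Extend it by $-(\xi-\zeta^*)$ near some other point $\zeta^*$ of this ball, and by $-\xi$ near and outside its boundary. The remaining region is connected, and the total degree on its boundary is zero. By Hopf's theorem, the field extends to this region without zeros. We obtain a field $F$ that satisfies \eqref{HF} and has exactly one zero. Apply Theorem \ref{Th:Second} with $\eta$ small, and fix $m_0$.

By \eqref{Eq:Dep}, the stocks issued from $\theta_0^\zeta$ converge as $T\to\infty$. Their limits define curves $\xi^\zeta(t)$, $t\geq t_0$, that are jointly continuous in $(t,\zeta)$ and satisfy \eqref{Eq:Orbit} almost everywhere. Since $z_0\geq\frac12$, the denominator in $\pi$ is bounded below. So \eqref{Eq:Dep} also shows that $\xi$ may be replaced by $\xi^\zeta$ in \eqref{Eq:Value}.

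Let $\zeta$ run over a segment in $\{\xi_1=0,\ \varphi=0\}$ that joins the vertical sides of $S_+$. Let $y^k(\zeta)$ be the value of $y$ when the lifted angle $\varphi$ along $\xi^\zeta$ reaches $k\geq1$, and let $y^0(\zeta)$ be the $y$-coordinate of $\zeta$. Suppose that, on some compact interval of parameters, $y^k$ is a continuous path in $S_+$ or in $S_-$ that joins the vertical sides.

By Gr\"onwall's lemma, $y^{k+1}=\Pi(y^k)+O(\eta)$ on this interval. It is continuous, because $\varphi$ is strictly increasing. So $y^{k+1}$ is a path in $\R\times(-1,1)$ that joins $\{y_1<-1\}$ to $\{y_1>1\}$. It contains a sub-path joining the vertical sides of $S_+$ within $S_+$, and likewise for $S_-$.

Intersecting nested intervals, we find that every sequence of signs is the itinerary of some $\zeta$. Choose one made of alternating blocks whose lengths grow so fast that each block dominates all the preceding ones. The time averages of $\xi_1^\zeta$ and of $f$ differ by $O(\eta)+o(1)$. For small $\eta$, we therefore have
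\[
\liminf_{T\to\infty}\frac1T\int_{t_0}^T\xi^\zeta_1\,dt\leq-\frac{c_0}2,\qquad\limsup_{T\to\infty}\frac1T\int_{t_0}^T\xi^\zeta_1\,dt\geq\frac{c_0}2.
\]
Together with \eqref{Eq:Value}, this proves the second statement.\qed

\end{document}
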